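# Limits on Planck-scale modifications to electrodynamics that hold in every direction of the sky

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gamma-ray bursts give the tightest limits on isotropic dimension-five violations of Lorentz symmetry in electrodynamics. Anisotropic violations can have blind directions, along which a burst shows no effect, and the limits covering the whole sky have been far weaker. We here show that the bursts with reported polarization now suffice to bound the effect in every direction. Four of them constrain each component of an arbitrary Myers–Pospelov vector, space-like or not, to be below $2.1\times10^{-5}$. Sixteen of them constrain all sixteen vacuum coefficients of the general dimension-five operator, simultaneously, to be below $1.7\times10^{-31}\,\mathrm{GeV}^{-1}$. This is about five orders of magnitude beyond the simultaneous limits from optical polarimetry. These figures use the customary depolarization criterion and allow for position errors. With a more cautious criterion, which we derive, they become $7\times10^{-5}$ and $4\times10^{-30}\,\mathrm{GeV}^{-1}$. The limits are conditional on the reported detections, and we quantify what survives when some are discarded.

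## I. Introduction

Polarized light from distant sources is one of the few probes sensitive to effects suppressed by the Planck scale, $M_P\simeq1.22\times10^{19}$ GeV. Much of the work on it has concerned the operator of Myers and Pospelov [1],

$$
\Delta\mathcal L=\frac{1}{2M_P}\,n^\alpha F_{\alpha\delta}\,n^\sigma\partial_\sigma\!\left(n_\beta\varepsilon^{\beta\delta\gamma\lambda}F_{\gamma\lambda}\right), \tag{1}
$$

usually with $n_\alpha$ along the time axis. Gubitosi, Genovese, Amelino-Camelia and Melchiorri [2] studied an arbitrary $n_\alpha$ and obtained

$$
\omega\simeq|\vec k|\pm\frac{|\vec k|^2}{M_P}\left(n_0+\vec n\cdot\hat k\right)^3 . \tag{2}
$$

They observed that for space-like $n_\alpha$ the correction vanishes on a circle of the sky and is strongly suppressed in a wide band around it. A single source then gives no bound on the size of $n_\alpha$. They proposed combining many directions, but did not derive a limit.

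Limits were later obtained from the microwave background [3] and, more generally, within the Standard-Model Extension. There (1) is a special case of an operator whose leading effect in vacuum depends on sixteen coefficients $k^{(5)}_{(V)jm}$ [4]. Kislat and Krawczynski [5] and Friedman et al. [6] bounded all sixteen with optical data, at the level of $10^{-26}$ to $10^{-25}\,\mathrm{GeV}^{-1}$. For (1) this corresponds to $|n_\alpha|\lesssim10^{-2}$. We also recall a recent report by Kislat in which X-ray polarimetry of active galaxies gains four orders of magnitude over the optical results. We have not been able to consult it, and for comparison we take it to reach $10^{-30}$ to $10^{-29}\,\mathrm{GeV}^{-1}$.

Gamma-ray bursts reach $10^{-34}\,\mathrm{GeV}^{-1}$, but to our knowledge they have been used only along individual lines of sight or under the assumption of isotropy. Kostelecký and Mewes [7] listed six bursts and Wei [8] used twelve, too few for sixteen unknowns. That a larger sample could overtake the optical limits was anticipated in Ref. [9].

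We here show that the available sample is large enough and sufficiently well spread. For the model (1) we find

$$
|n_\alpha|<2.1\times10^{-5}\ \ \text{for each }\alpha,\qquad \max_{\hat k}\,|n_0+\vec n\cdot\hat k|^3<8\times10^{-14}. \tag{3}
$$

For the general operator, with all coefficients free to cancel against one another, we find

$$
\kappa\equiv\Big(\sum_{jm}\big|k^{(5)}_{(V)jm}\big|^2\Big)^{1/2}<1.7\times10^{-31}\ \mathrm{GeV}^{-1}. \tag{4}
$$

In the next section we state the limit that one burst provides and list the data. In Section III we pass from lines of sight to the whole sky, first for a vector and then in general. Section IV includes the position errors, which completes the derivation of (3) and (4), and examines the dependence on doubtful detections. Section V contains some closing remarks.

## II. Modified dispersion relation and the limit from a single source

Let $s=-\hat k$ point toward the source. At first order, the general gauge-invariant dimension-five photon operator gives the two circular polarizations the frequencies [4]

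$$
\omega=|\vec k|\pm f(s)\,|\vec k|^2,\qquad f(s)=\sum_{j=0}^{3}\sum_{m=-j}^{j}k^{(5)}_{(V)jm}Y_{jm}(s). \tag{5}
$$

Thus $f$ is an arbitrary real polynomial of degree at most three on the sphere. The model (1) has $f=(n_0-\vec n\cdot s)^3/M_P$.

For coefficients of Planck size, second-order terms shift $\omega$ by $O(E^3/M_P^2)$. At MeV energies this gives a phase of order $10^{-4}$ or less over a Hubble time, so (5) can be used even along a blind direction.

As in Refs. [5–8], we take the coefficients to be constant along the path and assume that no other Lorentz-violating operator contributes. Directions and components refer to the Sun-centered equatorial frame. The plane of polarization at observed energy $E$ then rotates by

$$
\psi=f(s)E^2L,\qquad L=\frac1{H_0}\int_0^z\frac{(1+z')\,dz'}{\sqrt{0.315(1+z')^3+0.685}}, \tag{6}
$$

with $H_0=1.44\times10^{-42}$ GeV. The integrand is at least 1 for $0\le z'\le1.9$. We therefore use $L\ge z/H_0$, capping $z$ at 1.9.

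The customary criterion is that polarization seen in a band $[E_1,E_2]$ requires $\psi$ to change by less than $\pi$ across the band. This is Eq. (7) of Ref. [7], and it gives

$$
|f(s)|\le B\equiv\frac{\pi H_0}{z\,(E_2^2-E_1^2)} . \tag{7}
$$

Some polarization does survive larger rotations when the spectrum falls steeply [8,10]. We therefore also derive a more cautious limit.

Let $w(E)$ be the normalized weight with which photons enter the polarization estimate, and let $\Pi_0(E)\le1$ be the degree of polarization at emission. Set $u=E^2$ and $\rho(u)=w\Pi_0/2E$, with $\rho=0$ outside the band. We assume that:

- the angle at emission does not depend on energy;
- $\rho$ has a single peak;
- $E\,w(E)\le2$.

For $w\propto E^{-a}$ the last condition holds when $1\le a\le2$ and $E_2\ge2E_1$, and up to $a=2.5$ when $E_2\ge3E_1$.

The total variation of $\rho$ is then $2\max\rho\le2/E_1^2$. Integration by parts bounds the observed degree of polarization:

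$$
\Pi=\left|\int\rho(u)\,e^{2ifLu}\,du\right|\le\frac{2\max\rho}{2|f|L}\le\frac{1}{E_1^2\,|f|\,L}. \tag{8}
$$

If the source varies, we apply (8) at each instant, and the triangle inequality gives the same bound for the time average. An observation of $\Pi\ge\Pi_*$ therefore implies

$$
|f(s)|\le B'\equiv\frac{H_0}{z\,\Pi_*E_1^2}. \tag{9}
$$

We take $\Pi_*=0.2$, lowered to 0.1 for GRB 100826A and GRB 170114A. In each case this is well below the reported value.

**Table I.** The sixteen bursts. Angles are in degrees, and $\epsilon$ is the position error we allow. $B$ and $B'$ are rounded up, in units of $10^{-34}\,\mathrm{GeV}^{-1}$. The references are to the polarization reports.

| $i$ | GRB | RA | Dec | $\epsilon$ | band (keV) | $z$ used | $B$ | $B'$ |
|---|---|---|---|---|---|---|---|---|
| 1 | 061122 [11] | 303.8 | 15.5 | 0.1 | 250–800 | 0.5 | 0.16 | 2.4 |
| 2 | 140206A [11] | 145.3 | 66.8 | 0.1 | 200–400 | 1.9 | 0.20 | 0.95 |
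| 3 | 180914B [12] | 332.4 | 25.1 | 0.1 | 100–600 | 1.09 | 0.12 | 6.7 |
| 4 | 190530A [12] | 120.5 | 35.5 | 0.1 | 100–600 | 0.93 | 0.14 | 7.8 |
| 5 | 180103A [12] | 159.6 | −53.5 | 0.1 | 100–600 | 0.05 | 2.6 | 144 |
| 6 | 110721A [13] | 333 | −39 | 1 | 70–300 | 0.38 | 1.4 | 39 |
| 7 | 100826A [13] | 279 | −22 | 1 | 70–300 | 0.083 | 6.5 | 355 |
| 8 | 110301A [13] | 229 | 29 | 4 | 70–300 | 0.082 | 6.5 | 180 |
| 9 | 230307A [14] | 60.9 | −75.4 | 0.1 | 100–600 | 0.064 | 2.1 | 113 |
| 10 | 041219A [15] | 6.1 | 62.8 | 0.1 | 100–350 | 0.02 | 21 | 360 |
| 11 | 160821A [16] | 171.2 | 42.3 | 0.1 | 100–300 | 0.047 | 13 | 154 |
| 12 | 160131A [16] | 78.2 | −7.0 | 0.1 | 100–300 | 0.97 | 0.59 | 7.5 |
| 13 | 930131 [17] | 182 | −8 | 1 | 31–98 | 0.1 | 53 | 750 |
| 14 | 960924 [17] | 37 | 3 | 2 | 31–98 | 0.1 | 53 | 750 |
| 15 | 180427A [12] | 283.3 | 70.3 | 4 | 100–600 | 0.05 | 2.6 | 144 |
| 16 | 170114A [18] | 13.1 | −13.0 | 2 | 50–500 | 0.05 | 3.7 | 1152 |

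Only lower limits on the redshifts are needed:

- Bursts 2, 3, 4, 9 and 12 have spectroscopic values, which we round down or cap.
- For burst 1 we lower the photometric estimate of 1.33 to 0.5.
- For bursts 6–8, 10, 11, 13 and 14 we take the smallest value given in Refs. [7,8].
- For bursts 5, 15 and 16 we assume $z\ge0.05$.

The positions of bursts 6–8, 13 and 14 are those of Ref. [7]. The other positions, and the redshifts of bursts 3, 4 and 9, are published values that we quote from memory and have not rechecked against the original circulars.

## III. From lines of sight to the whole sky

In this section the tabulated directions $s_i$ are treated as exact. All arithmetic was done by hand, and we give the matrices needed to verify it.

### A. Restricting to a symmetry-breaking vector

For the model (1), taking the cube root makes the problem linear. Each burst gives

$$
|\nu_i|\le b_i\equiv(M_PB_i)^{1/3},\qquad \nu_i\equiv n_0-\vec n\cdot s_i . \tag{10}
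$$

These inequalities bound $n_\alpha$ precisely when the vectors $(1,s_i)$ span $\mathbb R^4$, that is, when the sources do not all lie on one circle. Three sources are never enough, and four that avoid a common circle always are.

Bursts 3, 4, 8 and 9 form a roughly regular tetrahedron. Inverting the matrix with rows $(1,s_i)$ gives

$$
\begin{pmatrix}n_0\\-n_x\\-n_y\\-n_z\end{pmatrix}=
\begin{pmatrix}
0.219&0.227&0.215&0.340\\
0.759&-0.109&-0.611&-0.039\\
-0.110&0.720&-0.662&0.052\\
0.297&0.384&-0.006&-0.676
\end{pmatrix}
\begin{pmatrix}\nu_3\\\nu_4\\\nu_8\\\nu_9\end{pmatrix}. \tag{11}
$$

Table I gives $(b_3,b_4,b_8,b_9)\le(0.53,\,0.56,\,2.00,\,1.37)\times10^{-5}$, and hence

$$
(|n_0|,|n_x|,|n_y|,|n_z|)\le(1.14,\ 1.74,\ 1.86,\ 1.32)\times10^{-5}. \tag{12}
$$

With $B'$ in place of $B$, the $b_i$ become $(2.02,\,2.12,\,6.04,\,5.17)\times10^{-5}$ and the right side of (12) becomes $(4.0,\,5.7,\,6.1,\,5.0)\times10^{-5}$.

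Bursts 1, 2, 5 and 6 give an independent limit. For them

$$
\begin{pmatrix}n_0\\-n_x\\-n_y\\-n_z\end{pmatrix}=
\begin{pmatrix}
0.017&0.421&0.210&0.353\\
-0.785&0.344&-0.981&1.422\\
-1.712&0.930&-0.542&1.324\\
0.123&0.525&-0.442&-0.206
\end{pmatrix}
\begin{pmatrix}\nu_1\\\nu_2\\\nu_5\\\nu_6\end{pmatrix}, \tag{13}
$$

and $(b_1,b_2,b_5,b_6)\le(0.59,\,0.63,\,1.47,\,1.20)\times10^{-5}$ gives $|n_\alpha|<4.0\times10^{-5}$.

### B. General case

The functions (5) form a real vector space of dimension sixteen, so at least sixteen sources are necessary. Whether a given set of sixteen suffices, and at what loss of sensitivity, depends on their positions. We use the standard Gram-matrix formulation of interpolation on the sphere (see, e.g., Ref. [19]).

Introduce the scalar product $\langle f,g\rangle=\frac4\pi\int fg\,d\Omega$, so that $\kappa=\frac{\sqrt\pi}{2}\|f\|$, and the kernel

$$
K(t)=\frac1{16}\sum_{j=0}^3(2j+1)P_j(t)=\frac{35t^3+15t^2-15t-3}{32}. \tag{14}
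$$

Write $K_s(x)=K(s\cdot x)$. The addition theorem for spherical harmonics gives

$$
\langle K_s,f\rangle=f(s),\qquad \langle K_s,K_{s'}\rangle=K(s\cdot s').
$$

Since $K(1)=1$, we have $|f(s)|\le\|f\|$ in every direction.

Let $G_{ij}=K(s_i\cdot s_j)$, and suppose that a matrix $W$ satisfies $WGW^T=I$. The sixteen functions $\sum_iW_{ai}K_{s_i}$ are then orthonormal, and so form a basis. The components of $f$ in this basis are the entries of $Wy$, where $y_i=f(s_i)$. Therefore $|y_i|\le B_i$ implies

$$
\|f\|=|Wy|\le N(B),\qquad N(v)\equiv\Big[\sum_a\Big(\sum_i|W_{ai}|\,v_i\Big)^2\Big]^{1/2}. \tag{15}
$$

For the directions of Table I, $G$ is positive definite, and the smallest diagonal entry of its Cholesky factor is 0.327. We take $W$ to be the inverse of that factor. It is lower triangular, and the entries of $100\,W$, rounded to integers, are

```
 100
   4  100
 -75   11  126
  -8  -53  -11  114
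 -22  -18   16   14  103
  -1    3   13    7   12  102
 -61  -28   49   29   25   -9  116
   5    2    9   11    0  -12   19  104
  -1   18  -10  -23  -36  -11    7  -10  109
  52  -43  -65   42   24   -4  -15   20  -20  123
  33 -128  -63   19   40   31  -32  -27  -38   72  165
  -9    1   -4    7   18    4    3   -1   11   15    4  104
 -91  142  107  -14  -62  -49   62   28   63 -110 -140   -5  148
 -11   68   41    2  -41    1    3   14   35  -32  -73  -31   30  116
 -81  -21   72   35  -22  -32   68  -15   55 -127  -37  -29   46   10  161
 206 -258 -281  -19   95  -58  -54  -22  -72  278  265  129 -106 -280  -86  305
```

We carried five decimals in the factorization and four in the inversion. The identity $\|f\|=|Wy|$ provides independent checks on the whole calculation:

- For $f=1$, $|Wy|^2$ must equal 16, and we obtain 16.001.
- For $f=s_z$, it must equal $16/3$, and we obtain 5.333.
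- For $f=K_x$, it must equal 1 in any direction $x$. We obtain 1.000 for each of the three blazars of Section IV.

In the units of Table I, the sixteen sums $\sum_i|W_{ai}|B_i$ are approximately

$$
(0.2,\ 0.2,\ 0.3,\ 0.3,\ 3,\ 2,\ 9,\ 8,\ 5,\ 30,\ 43,\ 5,\ 130,\ 97,\ 73,\ 323),
$$

so $N(B)<380$. In the same way $N(B')<9100$. At the tabulated positions, then,

$$
\kappa<3.4\times10^{-32}\ \mathrm{GeV}^{-1}\ \ \text{from (7)},\qquad
\kappa<8.1\times10^{-31}\ \mathrm{GeV}^{-1}\ \ \text{from (9)}. \tag{16}
$$

Little is lost in the estimate (15). The choice $y_i=B_i\,\mathrm{sign}\,W_{16,i}$ satisfies all sixteen inequalities and has $\|f\|>320$ in the same units.

## IV. Position errors and doubtful detections

### A. Position errors

A polynomial could be small at the true positions while being large at the tabulated ones. To control this, note that $K'(t)\le15/4$ on $[-1,1]$. For two directions separated by an angle $\epsilon$,

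$$
|f(s)-f(s')|\le\|f\|\,\|K_s-K_{s'}\|=\|f\|\sqrt{2-2K(\cos\epsilon)}\le\tfrac{\sqrt{15}}2\,\epsilon\,\|f\| .
$$

Suppose each true position lies within $\epsilon_i$ of $s_i$. Then $|y_i|\le B_i+\frac{\sqrt{15}}2\epsilon_i\|f\|$. Since $N$ is monotone and subadditive, (15) gives

$$
\|f\|\le N(B)+q\,\|f\|,\qquad q=\tfrac{\sqrt{15}}2\,N(\epsilon). \tag{17}
$$

The allowances of Table I give $N(\epsilon)<23.3^\circ<0.407$ rad, so $q<0.79$. Even if all sixteen displacements take their worst values together, the limits (16) grow by a factor below 4.8. This yields (4) with the customary criterion, and $\kappa<4\times10^{-30}\,\mathrm{GeV}^{-1}$ with the cautious one.

For the vector model, $b_i$ is replaced by $b_i+\epsilon_i|\vec n|$. The spatial parts of the columns of (11) have lengths 0.82, 0.82, 0.90 and 0.68. Hence

$$
|\vec n|\le2.87\times10^{-5}+0.067\,|\vec n|,
$$

and $|\vec n|<3.08\times10^{-5}$. Substituting back gives $|n_0|<1.2\times10^{-5}$ and spatial components below $2.1\times10^{-5}$. Since the maximum of $|n_0+\vec n\cdot\hat k|$ is $|n_0|+|\vec n|$, both parts of (3) follow.

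The same steps give $|n_\alpha|<7\times10^{-5}$ with the cautious criterion. Applied to (13) with the customary criterion, they give $|n_\alpha|<4.2\times10^{-5}$.

### B. Doubtful detections

The main uncertainty is observational. Burst polarization is typically reported at about three standard deviations, and several entries of Table I have further weaknesses:

- Bursts 10, 13 and 14 were included in Ref. [7] but set aside as disputed in Ref. [8].
- Burst 12 was not retained in the later AstroSat catalog [12].
- The evidence for bursts 9, 11 and 16 rests on time-resolved analyses.

We therefore assign no confidence level to our limits. The vector limit is the more secure, since either of two disjoint quadruples gives it to within a factor of two, and the second contains none of these entries. The limit (4) needs all sixteen detections.

To see what remains without some of them, we use three blazars whose polarization IXPE has detected at 2–8 keV [20]:

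| | Source | (RA, Dec) | $z$ used | $B$ from (7) |
|---|---|---|---|---|
| $x_1$ | 1ES 0229+200 | (38.2, 20.3) | 0.139 | 5.5 |
| $x_2$ | PG 1553+113 | (238.9, 11.2) | 0.4 | 1.9 |
| $x_3$ | H 1426+428 | (217.1, 42.7) | 0.129 | 5.9 |

Here and in the rest of this subsection the unit is $10^{-31}\,\mathrm{GeV}^{-1}$, and we use criterion (7) and the tabulated positions.

The polynomial equal to 1 at burst $i$ and to 0 at the other fifteen is

$$
\ell_i=\sum_j(W^TW)_{ij}K_{s_j}.
$$

Its norm $\Lambda_i$ is the length of the $i$-th column of $W$.

**Table II.** Norms of the $\ell_i$ and their values at two blazars. Each of the last two rows must sum to 1, up to rounding.

| $i$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 | 15 | 16 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $\Lambda_i$ | 2.85 | 3.53 | 3.53 | 1.36 | 1.74 | 1.36 | 1.63 | 1.17 | 1.65 | 3.56 | 3.51 | 1.72 | 1.90 | 3.03 | 1.82 | 3.05 |
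| $\ell_i(x_1)$ | .04 | −.09 | .01 | .13 | .19 | .26 | −.13 | .19 | −.17 | .49 | .02 | −.16 | −.16 | 1.27 | −.36 | −.53 |
| $\ell_i(x_2)$ | −.09 | .24 | .08 | .20 | −.23 | −.44 | .45 | 1.03 | .22 | −.01 | −.64 | −.04 | .28 | −.25 | −.17 | .37 |

Let $D$ be the set of discarded bursts, and write $f=g+\sum_{i\in D}y_i\ell_i$. The polynomial $g$ vanishes at the discarded bursts and agrees with $f$ at the retained ones, so (15) gives $\|g\|<0.38$. The blazars then require

$$
\Big|\sum_{i\in D}y_i\,\ell_i(x_a)\Big|\le c_a,\qquad (c_1,c_2,c_3)=(5.9,\ 2.3,\ 6.3). \tag{18}
$$

If one burst $i$ is discarded, it follows that

$$
\|f\|\le0.38+\Lambda_i\min_{a}\frac{c_a}{|\ell_i(x_a)|}.
$$

By Table II the worst case is $i=3$, for which $\|f\|<103$. So **any one detection may be false and $\kappa<10^{-29}\,\mathrm{GeV}^{-1}$ still holds.**

If the three disputed bursts are discarded together, the matrix in (18), with columns $i=10,13,14$, is

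$$
\big(\ell_i(x_a)\big)=\begin{pmatrix}0.493&-0.162&1.268\\-0.006&0.283&-0.255\\-0.122&-0.146&0.146\end{pmatrix}.
$$

Its determinant is 0.0417, and inversion gives $(|y_{10}|,|y_{13}|,|y_{14}|)\le(58,35,32)$. The triangle inequality then gives $\|f\|<375$, so $\kappa<4\times10^{-29}\,\mathrm{GeV}^{-1}$.

## V. Closing remarks

The blind directions found in Ref. [2] no longer weaken the case against a space-like symmetry-breaking vector. The effect of the operator (1) is below $10^{-13}$ of its natural Planck-scale size in every direction, whatever the orientation and causal character of $n_\alpha$. Equivalently, $|f|<7\times10^{-33}\,\mathrm{GeV}^{-1}$ on the whole sky.

For the general dimension-five operator, (4) improves on the simultaneous optical limits [5,6] by about five orders of magnitude, although those carry a confidence level and ours does not. It also lies below the X-ray range mentioned in the Introduction. The cautious version of (4), and the versions with bursts discarded, remain well below the optical limits but are only comparable to that range.

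Further sources can be added through the polynomials $\ell_i$ without repeating the factorization. The limit (4) is dominated by bursts 10, 11, 13 and 14, three of which are the disputed ones. Secure detections near those four directions, with measured redshifts, would both tighten it and remove its weakest inputs.
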